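\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cycl}{\operatorname{Cycl}}

\begin{document}

\title{On the growth of the cyclicity of hyperbolic polycycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a polycycle of a planar smooth vector field formed by $n$ hyperbolic saddles. We give a lower bound for its cyclicity that depends only on the hyperbolicity ratios and is never smaller than the one of Buzzi, Gasull and Santana. Their bound is at most $n$. The new one is at least $c\,n^2/(\log n)^{21}$ on an open set of ratios, so the cyclicity of generic hyperbolic polycycles is not linearly bounded. We also construct polynomial vector fields of degree $d$ with a hyperbolic polycycle from which $d^{4-o(1)}$ limit cycles bifurcate without raising the degree. Finally, we show that a polynomial upper bound for the generic cyclicity would imply Koiran's real $\tau$-conjecture.
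\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $X$ be a planar vector field of class $C^\infty$. A \emph{hyperbolic polycycle} $\Gamma^n$ of $X$ is a closed chain of hyperbolic saddles $p_1,\dots,p_n$, repetitions allowed, and distinct regular orbits $L_1,\dots,L_n$, along one side of which a first return map is defined. We number them so that $L_i$ goes from $p_i$ to $p_{i+1}$, with indices modulo $n$. If $\lambda_i^s<0<\lambda_i^u$ are the eigenvalues at $p_i$, its \emph{hyperbolicity ratio} is $r_i=|\lambda_i^s|/\lambda_i^u$. We ask how many limit cycles can be made to bifurcate from $\Gamma^n$ when only $r_1,\dots,r_n$ are known.

Mourtada \cite{Mou1,Mou2} proved that if the ratios satisfy finitely many generic algebraic conditions, which define an open and dense set, then the cyclicity is bounded in terms of $n$. Let $e(n)$ be the largest cyclicity of such a generic polycycle. His works also give $e(n)=n$ for $n\leqslant3$, $e(4)=5$ and $e(n)\geqslant n$; see \cite[Chapter 5]{Rou} and \cite[Section 7]{BGS}. Han, Wu and Bi \cite{HWB} gave conditions on the ratios under which $n$ limit cycles appear. Buzzi, Gasull and Santana \cite{BGS} extended this to a lower bound $\Delta(\Gamma^n)\leqslant n$ valid for all ratios. Dukov obtained $n+1$ limit cycles when $r_1\cdots r_n=1$ \cite{Duk2}, and proved that for generic ratios no bifurcating limit cycle has multiplicity greater than $n$ \cite{Duk1}. As far as we know, all previous lower bounds in terms of the ratios alone are linear in $n$. In this paper we obtain one that is almost quadratic.

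We first recall the notation of \cite{BGS}. Let $\mathfrak X^\infty$ be the space of planar smooth vector fields with the strong Whitney $C^\infty$-topology, and let $\mathcal P^s$, $s\geqslant1$, be the space of polynomial vector fields of any degree with the weak $C^s$-topology. If $\mathcal X$ is one of them, $\Cycl(X,\mathcal X,\Gamma^n)\geqslant k$ means that there are vector fields tending to $X$ in $\mathcal X$ with $k$ limit cycles tending to $\Gamma^n$ in the Hausdorff distance. For a permutation $\sigma$ of $\{1,\dots,n\}$ put $R_{i,\sigma}=r_{\sigma(1)}\cdots r_{\sigma(i)}$ and $R_{0,\sigma}=R_{1,\sigma}^{-1}$. The main theorem of \cite{BGS} is the inequality $\Cycl(X,\mathcal X,\Gamma^n)\geqslant\Delta(\Gamma^n)$, where
\[
\Delta(\Gamma^n)=\max_\sigma\#\{i\in\{1,\dots,n\}\colon (R_{i,\sigma}-1)(R_{i-1,\sigma}-1)<0\}.
\]

Our bound has one more ingredient. We say that a function \emph{has $T$ sign changes} if it takes non-zero values of alternating signs at some points $x_0<\dots<x_T$. Given $\rho\in\R_{>0}^j$, consider the maps
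\begin{equation}\label{model}
G=f_j\circ\dots\circ f_1,\qquad f_\nu(x)=k_\nu x^{\rho_\nu}+l_\nu\quad(x>0),\qquad k_\nu>0,\ l_\nu\in\R .
\end{equation}
Each of them is defined on a half-line. Let $N(\rho)$ be the largest number of sign changes of $G-\id$ over all $k_\nu$ and $l_\nu$, and let $\fp(j)=\max_\rho N(\rho)$. These numbers are finite by Khovanskii's theorem \cite{Kho}. The maps \eqref{model} come from Mourtada's normal form \cite{Mou1}, and upper bounds for $\fp(j)$ were studied by Panazzolo \cite{Pan}.

Given $\sigma$ and $j\in\{1,\dots,n\}$, let $r_{\sigma,j}\in\R_{>0}^j$ be the list of the ratios $r_i$ with $i\in\{\sigma(1),\dots,\sigma(j)\}$, ordered by increasing $i$. Let $\var(\sigma,j)$ be the number of sign variations of the sequence
\[
R_{j,\sigma}-1,\ R_{j+1,\sigma}-1,\ \dots,\ R_{n,\sigma}-1
\]
after its zeros are deleted. We define
\[
\Theta(\Gamma^n)=\max\{N(r_{\sigma,j})+\var(\sigma,j)-1\colon \var(\sigma,j)\geqslant1\}.
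\]
If $\var(\sigma,j)=0$ for every pair, then $\Delta(\Gamma^n)\leqslant1$ and we put $\Theta(\Gamma^n)=\Delta(\Gamma^n)$. The bound $\Delta$ only uses the pairs with $j=1$. Unlike $\Delta$, the definition of $\Theta$ involves the order in which the flow visits the saddles.

A smooth family $X_\mu$, $\mu\in(\R^n,0)$, with $X_0=X$ is a \emph{generic unfolding} of $\Gamma^n$ if it breaks the $n$ connections independently; see Section~\ref{Sec2.2}. Our main results are the following.

\begin{theorem}\label{Main1}
Let $\Gamma^n$ be a hyperbolic polycycle of $X$. In every generic unfolding, at least $\Theta(\Gamma^n)$ hyperbolic limit cycles bifurcate from $\Gamma^n$. Moreover, if $\mathcal X$ is $\mathfrak X^\infty$ or $\mathcal P^s$ and $X\in\mathcal X$, then
\[
\Cycl(X,\mathcal X,\Gamma^n)\geqslant\Theta(\Gamma^n)\geqslant\Delta(\Gamma^n).
\]
\end{theorem}

\begin{theorem}\label{Main2}
There are a constant $c>0$ and numbers $Q_n>1$, $n\geqslant3$, with the following property. If for some $Q\geqslant Q_n$ the ratios of $\Gamma^n$ satisfy
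\[
Q\leqslant r_i\leqslant Q^2\quad\text{for $i$ odd},\qquad Q^{-2}\leqslant r_i\leqslant Q^{-1}\quad\text{for $i$ even},
\]
then $\Theta(\Gamma^n)\geqslant c\,n^2/(\log n)^{21}$. In particular,
\[
e(n)\geqslant c\,\frac{n^2}{(\log n)^{21}}.
\]
\end{theorem}

\begin{theorem}\label{Main3}
There is $c'>0$ such that, for every $d\geqslant16$, some polynomial vector field of degree at most $d$ has a hyperbolic polycycle whose cyclicity among the vector fields of degree at most $d$, with the topology of the coefficients, is at least $c'd^4/(\log d)^{21}$.
\end{theorem}

The corresponding bound in \cite[Section 6]{BGS} is $d$. For the Hilbert number $H(d)$, the largest number of limit cycles in degree $d$, Lundberg \cite{Lun} has just proved $H(d)\geqslant\lfloor d/12\rfloor^4$ for $d\geqslant24$ by perturbing a period annulus. Theorem~\ref{Main3} does not improve his bound. It shows that the same exponent is reached by a single hyperbolic polycycle.

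Let us describe the ideas. In \cite{HWB,BGS} the saddles are removed from the polycycle one at a time. We let $j$ of them leave at the same scale. The remaining ones are used to balance the return map at that scale, where it then converges to any prescribed map \eqref{model}. This gives Theorem~\ref{Main1}.

For Theorem~\ref{Main2} we need maps \eqref{model} with many more fixed points than parameters. We look for them near the identity, in the form $x+\eps v(x)+o(\eps)$, and measure $v$ by the number of factors that this requires. Substituting $v$ into a function with $M^2-1$ sign changes multiplies its number of sign changes by $M^2-1$. The main step shows that, for a truncated theta series, this substitution multiplies the number of factors only by $O(M)$. We borrow several standard devices from algebraic complexity: closure under limits and multiplication of polynomials by evaluation and interpolation (see \cite{BCS}), products through commutators as in Ben-Or and Cleve \cite{BC}, and Bluestein's use \cite{Blu} of the identity $2ij=(i+j)^2-i^2-j^2$.

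Section~\ref{Sec2} collects the known facts that we need. In Section~\ref{Sec3} we compute the rescaled limits of the transition maps. Section~\ref{Sec4} contains the construction of maps with many fixed points. Theorems~\ref{Main1} and~\ref{Main2} are proved in Section~\ref{Sec5}, and Theorem~\ref{Main3} in Section~\ref{Sec6}. In Section~\ref{Sec7} we discuss upper bounds and what remains open.

\section{Dulac and displacement maps}\label{Sec2}

\subsection{The Dulac map}

Let $X_\mu$ be a smooth family with $X_0=X$. For small $\mu$ the saddle $p_i$ continues to a saddle $p_i(\mu)$ with smooth ratio $r_i(\mu)$. Take a segment $\Sigma_i$ transverse to $L_{i-1}$. On it we use the arc-length coordinate $x$ that vanishes on the stable separatrix of $p_i(\mu)$ and is positive on the side of the return map. Let $b_i(\mu)$ be the coordinate on $\Sigma_{i+1}$ of the unstable separatrix of $p_i(\mu)$. The transition from $\Sigma_i$ to $\Sigma_{i+1}$ is the increasing map
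\[
P_i(x;\mu)=b_i(\mu)+D_i(x;\mu),\qquad 0<x<x_0,
\]
where $D_i$ is the \emph{Dulac map} of $p_i(\mu)$. The return map is $\pi=P_n\circ\dots\circ P_1$. The next result goes back to \cite{Mou1}. In this form it follows from Mar\'in and Villadelprat \cite{MV}; see also \cite[Section 2]{QS}.

\begin{proposition}\label{Dulac}
There are $x_0,\theta,C>0$ and smooth positive functions $A_i(\mu)$ such that, for $0<x<x_0$ and $\mu$ near $0$,
\[
D_i(x;\mu)=x^{r_i(\mu)}\bigl(A_i(\mu)+E_i(x;\mu)\bigr),\qquad |E_i|+|x\,\partial_xE_i|+|\partial_\mu E_i|\leqslant Cx^\theta .
\]
\end{proposition}

We write $A_i=A_i(0)$. Each solution $(x_1,\dots,x_n)\in(0,x_0)^n$ of
\begin{equation}\label{cyc}
P_i(x_i;\mu)=x_{i+1},\qquad i=1,\dots,n,
\end{equation}
gives a periodic orbit. It tends to $\Gamma^n$ in the Hausdorff distance when $\mu$ and all the $x_i$ tend to $0$.

\subsection{The displacement map}\label{Sec2.2}

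The function $b_i$ is the \emph{displacement} of the connection $L_i$. It is smooth. If $X_\mu=X+\sum_j\mu_jY_j$ and $\gamma_i(t)$ is a solution of $X$ running along $L_i$, then
\begin{equation}\label{Mel}
\frac{\partial b_i}{\partial\mu_j}(0)=C_i\int_{-\infty}^{\infty}e^{-\int_0^t\operatorname{div}X(\gamma_i(s))\,ds}\,(X\wedge Y_j)(\gamma_i(t))\,dt,
\end{equation}
where the integral converges and $C_i\neq0$ does not depend on $Y_j$; see \cite{Per} and \cite[Section 2.2]{BGS}. An $n$-parameter family is a \emph{generic unfolding} if the matrix $(\partial b_i/\partial\mu_j)(0)$ is invertible. In that case we take $b=(b_1,\dots,b_n)$ as the parameter and write $X_b$.

The following fact is contained in \cite[Section 5]{BGS}. We include a short proof.

\begin{proposition}\label{Unf}
Every hyperbolic polycycle has a generic unfolding $X+\sum_j\mu_j\varphi_jX^\perp$ in which the $\varphi_j$ are smooth with compact support, and another one in which they are polynomials. Here $X^\perp$ is $X$ rotated by $\pi/2$.
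\end{proposition}

\begin{proof}
Since $X\wedge X^\perp=|X|^2$, the right-hand side of \eqref{Mel} is $C_i\int\varphi_j\,d\omega_i$, where $\omega_i$ is a finite measure with positive density on $L_i$. If $\varphi_j$ is a bump function whose support meets $\Gamma^n$ in a small arc of $L_j$, the matrix is diagonal and invertible. It stays invertible when the $\varphi_j$ are replaced by polynomials uniformly close to them on $\Gamma^n$.
\end{proof}

\section{The transition maps near a prescribed periodic orbit}\label{Sec3}

In this section $X_b$ is a generic unfolding. We first show that it is enough to count sign changes.

\begin{proposition}\label{Sard}
If $x_0$ is small enough, then for almost every $b$ near $0$ all the solutions of \eqref{cyc} are hyperbolic limit cycles.
\end{proposition}

\begin{proof}
Let $F(x,b)=(b_i+D_i(x_i;b)-x_{i+1})_{i=1}^n$. By Proposition~\ref{Dulac}, $\partial_bD_i\to0$ uniformly as $x_i\to0$. So $\partial_bF$ is invertible if $x_0$ is small, and $F$ is a submersion. By the parametric transversality theorem, $0$ is a regular value of $F(\cdot,b)$ for almost every $b$. Since $\det\partial_xF=\prod_iP_i'(x_i;b)-1$, this means that no multiplier equals $1$.
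\end{proof}

Now we prescribe the distance at which a periodic orbit passes each saddle. Fix positive numbers $\alpha_i$ and $c_i$, and put
\begin{equation}\label{psi}
a_i=c_i\eps^{\alpha_i},\qquad \psi_i(u)=u+(r_i-1)\min\{u,\alpha_i\}.
\end{equation}
The map $\psi_i$ is an increasing homeomorphism of $[0,\infty)$. Its slope is $r_i$ on $(0,\alpha_i)$ and $1$ on $(\alpha_i,\infty)$.

\begin{proposition}\label{Scale}
For small $\eps>0$ there is a parameter $b(\eps)$, tending to $0$ with $\eps$, such that $P_i(a_i;b(\eps))=a_{i+1}$ and $P_i'(a_i;b(\eps))=(1+o(1))A_ir_ia_i^{r_i-1}$ for all $i$. Moreover, if $u>0$ and $x=a_i+\eps^u(y+o(1))$, then
\[
P_i(x;b(\eps))=a_{i+1}+\eps^{\psi_i(u)}(\tilde y+o(1))
\]
in each of the following cases:
\[
\tilde y=\begin{cases}
A_iy^{r_i}&\text{if }u<\alpha_i\text{ and }y>0,\\
A_i\bigl((c_i+y)^{r_i}-c_i^{r_i}\bigr)&\text{if }u=\alpha_i\text{ and }y>-c_i,\\
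A_ir_ic_i^{r_i-1}y&\text{if }u>\alpha_i.
\end{cases}
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{Dulac} there is $\gamma>0$ such that, for small $\eps$, the continuous map $b\mapsto(a_{i+1}-D_i(a_i;b))_i$ sends a fixed small closed ball into the ball of radius $\eps^\gamma$. Brouwer's theorem gives a fixed point $b(\eps)$, and $|b(\eps)|\leqslant\eps^\gamma$.

Fix $K>1$. For $t\in[\eps^K,\eps^{1/K}]$ we have $|r_i(b(\eps))-r_i|\,|\log t|=O(\eps^\gamma|\log\eps|)$. Hence Proposition~\ref{Dulac} gives
\[
P_i'(t;b(\eps))=(1+o(1))A_ir_it^{r_i-1}
\]
uniformly on that interval. In the three cases, both $a_i$ and $x$ lie in such an interval. Integrating,
\[
P_i(x;b(\eps))-a_{i+1}=(1+o(1))A_i(x^{r_i}-a_i^{r_i}).
\]
The three formulas follow, because $x/a_i$ tends to $\infty$, to $1+y/c_i$ and to $1$, respectively.
\end{proof}

\section{Some technical results}\label{Sec4}

This section deals only with functions of one variable.

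\subsection{Words and the cost of a function}

A \emph{word} is a finite composition of increasing affine maps, $\exp$ and $\log$, taken on its natural domain. Its \emph{length} is the number of factors $\exp$ and $\log$. A word is an increasing diffeomorphism between open intervals, and its inverse is a word of the same length.

All functions below are smooth and defined on open intervals. If $v$ is defined on $I$, we write $v_\eps\to v$ when each compact subinterval of $I$ is eventually contained in the domain of $v_\eps$, and there $v_\eps$ converges uniformly to $v$ with all derivatives. The \emph{cost} $\kappa(v)\in\{0,1,\dots,\infty\}$ is the least $n$ for which there are words $g_\eps$ of length at most $n$, given for all small $\eps>0$, such that
\[
\frac{g_\eps-\id}{\eps}\to v\qquad\text{as }\eps\to0^+.
\]
We then say that $g_\eps$ \emph{represents} $v$. No continuity in $\eps$ is required. Restricting a function to a subinterval does not increase its cost.

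\begin{proposition}\label{Rules}
The cost has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Affine functions have cost $0$, and $\kappa(su+tv)\leqslant\kappa(u)+\kappa(v)$ for $s,t\in\R$.
\item If $v_k\to v$ and $\kappa(v_k)\leqslant n$ for all $k$, then $\kappa(v)\leqslant n$.
\item If $h$ is a word of length $\ell$, then $\kappa\bigl((v\circ h)/h'\bigr)\leqslant\kappa(v)+2\ell$.
\item If $\lambda>0$, then $\kappa(e^{-\lambda x})\leqslant2$ and $\kappa(e^{\lambda x})\leqslant4$.
\item The bracket $[u,v]=uv'-u'v$ satisfies $\kappa([u,v])\leqslant2\kappa(u)+2\kappa(v)$.
\item $\kappa(uv)\leqslant8\kappa(u)+4\kappa(v)+36$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_\eps=\id+\eps u_\eps$ and $g_\eps=\id+\eps v_\eps$ represent $u$ and $v$ with the least possible lengths. These maps and their inverses tend to $\id$.

(a) If $v$ is affine, then $\id+\eps v$ is a word of length $0$. If $t>0$, then $g_{t\eps}$ represents $tv$. The inverse $g_\eps^{-1}=\id-\eps\,v_\eps\circ g_\eps^{-1}$ represents $-v$. The composition $g_\eps\circ f_\eps=\id+\eps(u_\eps+v_\eps\circ f_\eps)$ represents $u+v$.

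(b) Let $I_k$ be increasing compact intervals that exhaust the domain of $v$. Passing to a subsequence, we may assume that $v_k$ is defined on $I_k$. Let $g_{k,\eps}$ represent $v_k$. Choose $\eps_k$ strictly decreasing to $0$ such that $(g_{k,\eps}-\id)/\eps$ is within $1/k$ of $v_k$ in $C^k(I_k)$ for $\eps\leqslant\eps_k$. The family equal to $g_{k,\eps}$ for $\eps_{k+1}<\eps\leqslant\eps_k$ represents $v$.

(c) The word $h^{-1}\circ g_\eps\circ h$ has length at most $\kappa(v)+2\ell$, and
\[
\frac{h^{-1}\circ g_\eps\circ h-\id}{\eps}=(v_\eps\circ h)\int_0^1(h^{-1})'(h+t\eps\,v_\eps\circ h)\,dt\to\frac{v\circ h}{h'}.
\]

(d) By (a) and (c), replacing $x$ with $\lambda x$ does not increase the cost. Taking $v=1$ and $h=\exp$ in (c) gives $\kappa(e^{-x})\leqslant2$. Since $2(e^{-tx}-1+tx)/t^2\to x^2$ as $t\to0^+$, we get $\kappa(x^2)\leqslant2$. Taking $v=x^2$ and $h=\exp$ in (c) gives $\kappa(e^x)\leqslant4$.

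(e) By (a) and (c), the function $\eps^{-1}\bigl((v\circ f_\eps)/f_\eps'-v\bigr)$ has cost at most $2\kappa(u)+2\kappa(v)$. It tends to $[u,v]$, so (b) applies.

(f) Put $w_1=\lambda u-u'$ and $w_2=v(\lambda w_1+w_1')-v'w_1$. Then $[u,e^{\lambda x}]=e^{\lambda x}w_1$ and $[v,e^{\lambda x}w_1]=e^{\lambda x}w_2$, so
\[
\bigl[e^{-\lambda x},[v,[u,e^{\lambda x}]]\bigr]=2\lambda w_2+w_2'.
\]
By (d) and (e), the left-hand side has cost at most $8\kappa(u)+4\kappa(v)+36$. The right-hand side is a polynomial in $\lambda$ of the form $2\lambda^3uv+O(\lambda^2)$. Divide by $2\lambda^3$, let $\lambda\to\infty$ and use (b).
\end{proof}

\subsection{Substitution into a truncated theta series}

For an integer $M\geqslant2$ let
\[
\Phi_M(s)=\sum_{m=0}^{M^2-1}(-1)^me^{2ms-m^2}=e^{s^2}\sum_{m=0}^{M^2-1}(-1)^me^{-(s-m)^2}.
\]
Since $2\sum_{k\geqslant1}e^{-k^2}<1$, we have
\begin{equation}\label{signs}
(-1)^m\Phi_M(m)>0,\qquad m=0,1,\dots,M^2-1.
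\end{equation}
Although $\Phi_M$ has $M^2$ terms, we can obtain $\Phi_M\circ w$ using the words that represent $w$ only $O(M)$ times.

\begin{proposition}\label{Key}
If $w\in C^\infty(\R)$ and $\kappa(w)\leqslant M$, then $\kappa(\Phi_M\circ w)\leqslant900M^2$.
\end{proposition}

\begin{proof}
Write $m=Mi+j$ with $0\leqslant i,j<M$. Then
\[
m^2=(M^2-M)i^2-(M-1)j^2+M(i+j)^2.
\]
Therefore
\begin{equation}\label{split}
\Phi_M(s)=\sum_{0\leqslant i,j<M}U_iV_jW_{i+j}\,e^{2Mis}e^{2js},
\end{equation}
where $U_i=(-1)^{Mi}e^{-(M^2-M)i^2}$, $V_j=(-1)^je^{(M-1)j^2}$ and $W_l=e^{-Ml^2}$. Put $U(t)=\sum_{i<M}U_it^i$ and $V(t)=\sum_{j<M}V_jt^j$.

By Lagrange interpolation there are real numbers $\lambda_{l,\nu}$ such that the coefficient of $t^l$ in any polynomial $F$ of degree at most $2M-2$ equals $\sum_{\nu=1}^{2M-1}\lambda_{l,\nu}F(\nu)$. Applying this to $F(t)=U(t\xi)V(t\eta)$ we obtain, for all $\xi,\eta,\zeta>0$,
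\begin{equation}\label{interp}
\sum_{0\leqslant i,j<M}U_iV_jW_{i+j}\Bigl(\frac\xi\zeta\Bigr)^i\Bigl(\frac\eta\zeta\Bigr)^j=\sum_{\nu=1}^{2M-1}Z_\nu(\zeta)\,U(\nu\xi)\,V(\nu\eta),
\qquad Z_\nu(\zeta)=\sum_{l=0}^{2M-2}\lambda_{l,\nu}W_l\,\zeta^{-l}.
\end{equation}

Let $g_\eps$ be words of length at most $M$ that represent $w$. Fix a small $\eps>0$ and substitute
\[
\xi=e^{g_{2M\eps}(x)/\eps},\qquad \eta=e^{g_{2\eps}(x)/\eps},\qquad \zeta=e^{x/\eps}.
\]
Dividing \eqref{interp} by $g'_{2M\eps}g'_{2\eps}$ gives the function
\[
F_\eps=\sum_{\nu=1}^{2M-1}Z_\nu(\zeta)\cdot\frac{U(\nu\xi)}{g'_{2M\eps}}\cdot\frac{V(\nu\eta)}{g'_{2\eps}}.
\]

We bound its cost with Proposition~\ref{Rules}. By (a) and (d), each of the functions $Z_\nu(e^{x/\eps})$, $U(\nu e^{x/\eps})$ and $V(\nu e^{x/\eps})$ has cost at most $4M$. Apply (c) to the second with $h=g_{2M\eps}$ and to the third with $h=g_{2\eps}$. This shows that each of the two fractions has cost at most $6M$. By (f) their product has cost at most $72M+36$. By (f) again, each summand has cost at most
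\[
8\cdot4M+4(72M+36)+36=320M+180\leqslant410M .
\]
Hence $\kappa(F_\eps)\leqslant820M^2$, independently of $\eps$.

Now let $\eps\to0$. Then $\xi/\zeta\to e^{2Mw}$ and $\eta/\zeta\to e^{2w}$, while $g'_{2M\eps}$ and $g'_{2\eps}$ tend to $1$. The left-hand side of \eqref{interp}, together with \eqref{split}, shows that $F_\eps\to\Phi_M\circ w$. Property (b) finishes the proof.
\end{proof}

\subsection{Compositions of powers with many fixed points}

Let $S(n)$ be the supremum of the number of sign changes of the functions $v\in C^\infty(\R)$ with $\kappa(v)\leqslant n$. It is non-decreasing, and $v(x)=x$ shows that $S(n)\geqslant1$. Also $N(\rho)\geqslant1$ for every $\rho$, because in \eqref{model} we can take $f_\nu(1)=1$ for all $\nu$ and $G'(1)\neq1$.

\begin{proposition}\label{Powers}
Suppose that $\kappa(v)\leqslant n$ and that $v$ has $T\geqslant2$ sign changes. Then there are $\ell\in\{1,\dots,n\}$, signs $\tau_1,\dots,\tau_\ell\in\{-1,1\}$ and $Q_0>1$ such that $N(\rho)\geqslant T$ whenever $\rho_\nu^{\tau_\nu}\geqslant Q_0$ for $\nu=1,\dots,\ell$. In particular, $S(n)\leqslant\fp(n)<\infty$ for $n\geqslant1$.
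\end{proposition}

\begin{proof}
Let $g_\eps$ represent $v$. For a fixed small $\eps$, the function $g_\eps-\id$ has alternating signs at $T+1$ points. Let $\ell\leqslant n$ be the length of $g_\eps$. Since $T\geqslant2$, we have $\ell\geqslant1$. If the $\nu$-th non-affine factor to be applied is $\exp$, replace it with $(1+x/\rho_\nu)^{\rho_\nu}$ and put $\tau_\nu=1$. If it is $\log$, replace it with $(x^{\rho_\nu}-1)/\rho_\nu$ and put $\tau_\nu=-1$.

As $\rho_\nu^{\tau_\nu}\to\infty$, the new factors converge to the old ones uniformly on compact sets. So, if all the $\rho_\nu^{\tau_\nu}$ are large, the new composition is defined at the $T+1$ points and the signs there are unchanged. It is made of the powers $x^{\rho_\nu}$ and of increasing affine maps. Conjugating by its first affine map puts it in the form \eqref{model}. For the last assertion, append $n-\ell$ identity factors.
\end{proof}

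\begin{proposition}\label{Growth}
There is $c_0>0$ such that $S(n)\geqslant c_0n^2/(\log n)^{21}$ for all $n\geqslant2$.
\end{proposition}

\begin{proof}
We claim that, for $M\geqslant2$,
\begin{equation}\label{rec}
S(900M^2)\geqslant(M^2-1)S(M).
\end{equation}
Take $w$ with $\kappa(w)\leqslant M$ and with alternating signs at $x_0<\dots<x_T$, where $T=S(M)$. Multiplying $w$ by a constant, we may assume that $|w(x_t)|>M^2$ for all $t$. In each interval $(x_{t-1},x_t)$ there is a monotone sequence of points at which $w$ takes the values $0,1,\dots,M^2-1$. By \eqref{signs}, $\Phi_M\circ w$ has $M^2-1$ sign changes in each of these $T$ disjoint intervals. Thus \eqref{rec} follows from Proposition~\ref{Key}.

Let $q(n)=S(n)(\log n)^{21}/n^2$. For $n\geqslant480^2$ put $M=\lfloor\sqrt n/30\rfloor$. Then $M\geqslant\sqrt n/32$ and $\log n\geqslant2\log M$. By \eqref{rec},
\[
q(n)\geqslant\frac{M^2S(M)}{2n^2}\,2^{21}(\log M)^{21}=\frac{2^{20}M^4}{n^2}\,q(M)\geqslant q(M).
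\]
Since $2\leqslant M<n$, induction gives $q(n)\geqslant\min\{q(k)\colon2\leqslant k\leqslant480^2\}>0$.
\end{proof}

\section{Proofs of Theorems \ref{Main1} and \ref{Main2}}\label{Sec5}

\begin{proof}[Proof of Theorem~\ref{Main1}]
We first check that $\Theta(\Gamma^n)\geqslant\Delta(\Gamma^n)$. Since $N\geqslant1$, this is clear if $\Delta(\Gamma^n)\leqslant1$. For a single exponent we have $N(1)=1$, and $N(\rho)=2$ if $\rho\neq1$, by strict convexity or concavity. Suppose that $\sigma$ attains $\Delta(\Gamma^n)\geqslant2$. In the definition of $\Delta$, the index $i=1$ contributes $N(r_{\sigma,1})-1$ and the other indices contribute at most $\var(\sigma,1)$. So $\var(\sigma,1)\geqslant1$, and the inequality follows.

The unfoldings of Proposition~\ref{Unf} tend to $X$ in $\mathfrak X^\infty$ and, if $X$ is polynomial, in $\mathcal P^s$, respectively. It therefore remains to find $\Theta(\Gamma^n)$ hyperbolic limit cycles in an arbitrary generic unfolding $X_b$.

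Suppose that $\var(\sigma,j)=0$ for all pairs. There is something to prove only if $\Delta(\Gamma^n)=1$, and then some $r_i\neq1$. Choose $\alpha_i>0$ with $\sum(r_i-1)\alpha_i\neq0$. The periodic orbit of Proposition~\ref{Scale} has a multiplier tending to $0$ or to $\infty$, so it is a hyperbolic limit cycle.

From now on fix $(\sigma,j)$ with $m=\var(\sigma,j)\geqslant1$. Put $J=\{\sigma(1),\dots,\sigma(j)\}$, $\rho=r_{\sigma,j}$ and $N=N(\rho)$. After a cyclic renumbering, which does not change $\rho$, we have $J=\{i_1<\dots<i_j\}$ with $i_1=1$. Put $i_{j+1}=n+1$. We shall choose the $\alpha_i$ and $c_i$ of \eqref{psi} so that $\pi-\id$ has $N+m-1$ sign changes for $b=b(\eps)$.

\smallskip
\emph{Step 1: the exponents.} Consider numbers
\[
\beta=\beta_{\sigma(1)}=\dots=\beta_{\sigma(j)}>\beta_{\sigma(j+1)}>\dots>\beta_{\sigma(n)}>0,
\]
and put $\beta_{\sigma(n+1)}=0$. Define recursively
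\[
\Psi_1=\id,\qquad \alpha_i=\Psi_i(\beta_i),\qquad \Psi_{i+1}=\psi_i\circ\Psi_i .
\]
Since $\Psi_i$ is increasing, $\Psi_i(u)-\alpha_i$ has the sign of $u-\beta_i$. So the slope of $\Psi_{n+1}$ at $u$ is the product of the $r_i$ with $\beta_i>u$. Hence $h(u)=\Psi_{n+1}(u)-u$ vanishes at $0$ and has slope $R_{i,\sigma}-1$ on $(\beta_{\sigma(i+1)},\beta_{\sigma(i)})$, for $j\leqslant i\leqslant n$.

The lengths of these intervals are arbitrary positive numbers, and the non-zero slopes form $m+1$ runs of alternating sign. Choose the lengths so that $h$ varies by $1$ in absolute value over the first and the last run, and by $2$ over each of the others. Then $h(\beta)=0$, and $h$ takes the values $\pm1$ alternately at $m$ points $0<u_1<\dots<u_m<\beta$.

\smallskip
\emph{Step 2: the constants.} Take a map \eqref{model} such that $G-\id$ has $N$ sign changes. Let $t_1$ be a fixed point of $G$ and put $t_{\nu+1}=f_\nu(t_\nu)$, so that $t_{j+1}=t_1$. In the coordinates $x=t_\nu(1+z)$ the map $f_\nu$ becomes
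\begin{equation}\label{norm}
\hat f_\nu(z)=K_\nu\bigl((1+z)^{\rho_\nu}-1\bigr),\qquad z>-1,
\end{equation}
for some $K_\nu>0$. Let $\hat G=\hat f_j\circ\dots\circ\hat f_1$. Then $\hat G-\id$ has alternating signs at some points $z_0<\dots<z_N$ of its domain.

We claim that the $c_i>0$ can be chosen so that
\begin{equation}\label{match}
\frac{A_{i_\nu}c_{i_\nu}^{\rho_\nu}}{c_{i_{\nu+1}}}\prod_{i_\nu<l<i_{\nu+1}}A_lr_lc_l^{r_l-1}=K_\nu,\qquad\nu=1,\dots,j.
\end{equation}
In the unknowns $\gamma_i=\log c_i$ this is a linear system with left-hand sides
\[
\Lambda_\nu=\rho_\nu\gamma_{i_\nu}-\gamma_{i_{\nu+1}}+\sum_{i_\nu<l<i_{\nu+1}}(r_l-1)\gamma_l .
\]
Suppose that $\sum\lambda_\nu\Lambda_\nu=0$. The coefficient of $\gamma_{i_\nu}$ gives $\rho_\nu\lambda_\nu=\lambda_{\nu-1}$, with $\nu$ modulo $j$. So either all the $\lambda_\nu$ vanish or none does. In the second case $r_l=1$ for every $l\notin J$. Then $R_{j,\sigma}=\dots=R_{n,\sigma}$, which contradicts $m\geqslant1$. Thus the forms $\Lambda_\nu$ are independent and \eqref{match} has a solution.

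\smallskip
\emph{Step 3: the signs.} Take $b=b(\eps)$ from Proposition~\ref{Scale}, and note that $\alpha_1=\beta$. Follow the orbit of the point
\[
x=a_1(1+z_k)=a_1+\eps^\beta c_1z_k,\qquad 0\leqslant k\leqslant N.
\]
On $\Sigma_i$ its exponent is $\Psi_i(\beta)$, which equals $\alpha_i$ for $i\in J$ and exceeds $\alpha_i$ for $i\notin J$. So the second case of Proposition~\ref{Scale} applies at the saddles of $J$ and the third case at the others. By \eqref{match}, in the variable $z=y/c_{i_\nu}$ the limit of the passage from $\Sigma_{i_\nu}$ to $\Sigma_{i_{\nu+1}}$ is exactly \eqref{norm}. The conditions $y>-c_{i_\nu}$ hold because $z_k$ is in the domain of $\hat G$. Since $\Psi_{n+1}(\beta)=\beta$, we obtain
\[
\pi(x)-x=a_1\bigl(\hat G(z_k)-z_k+o(1)\bigr).
\]
This gives $N$ sign changes.

Next take $x=a_1+\eps^{u_k}$, $1\leqslant k\leqslant m$. In Proposition~\ref{Scale}, $y>0$ implies $\tilde y>0$. Hence there is $y_k>0$ such that
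\[
\pi(x)-x=\eps^{u_k}\bigl(\eps^{h(u_k)}(y_k+o(1))-1\bigr).
\]
For small $\eps$ this has the sign of $-h(u_k)$. These $m$ points form a monotone sequence and lie to the right of the previous ones, because $u_k<\beta$. They give $m-1$ further sign changes.

\smallskip
\emph{Step 4: conclusion.} The maps $P_i$ are increasing. So $\pi$ is defined on the whole interval spanned by the points of Step 3, and the orbits starting there cross every $\Sigma_i$ at positive coordinates that tend uniformly to $0$ with $\eps$. These properties and the signs of Step 3 persist if $b(\eps)$ is replaced by a sufficiently close parameter, which we choose as in Proposition~\ref{Sard}. We obtain $N+m-1$ hyperbolic limit cycles that tend to $\Gamma^n$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}]
Under the hypothesis we have $\Theta(\Gamma^n)\geqslant\Delta(\Gamma^n)\geqslant1$. By decreasing $c$ we may thus assume that $n$ is large, so that $k=\lfloor n/8\rfloor$ satisfies $k\geqslant2$ and $S(k)\geqslant2$. Apply Proposition~\ref{Powers} to a function of cost at most $k$ with $S(k)$ sign changes. It gives $\ell\leqslant k$, signs $\tau_\nu$ and a threshold, which we call $Q_n$.

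For $\nu=1,\dots,\ell$ let $\sigma(\nu)=2\nu-1$ if $\tau_\nu=1$, and $\sigma(\nu)=2\nu$ if $\tau_\nu=-1$. However $\sigma$ is completed to a permutation, we have $N(r_{\sigma,\ell})\geqslant S(k)$ and
\[
|\log R_{\ell,\sigma}|\leqslant2\ell\log Q\leqslant\tfrac n4\log Q .
\]
There remain at least $\lfloor n/2\rfloor-\ell>n/4$ unused indices of each parity. If $R_{\ell,\sigma}>1$, continue $\sigma$ with all the unused even indices; the product then drops below $1$. If $R_{\ell,\sigma}<1$, continue with the odd ones; the product rises above $1$. If $R_{\ell,\sigma}=1$, continue with one odd index, which gives a product in $(1,Q^2]$, and then with all the even ones. In every case $\var(\sigma,\ell)\geqslant1$. Hence $\Theta(\Gamma^n)\geqslant S(\lfloor n/8\rfloor)$, and Proposition~\ref{Growth} gives the stated bound.

The ratios allowed by the theorem contain a non-empty open set, and this set meets Mourtada's open and dense set. Every vector of positive ratios is realized by some polycycle \cite[Section 6]{BGS}; Proposition~\ref{Inverse} below also suffices. So the bound for $e(n)$ follows from Theorem~\ref{Main1}.
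\end{proof}

\section{The inverse problem in low degree}\label{Sec6}

In \cite{BGS}, polycycles with $n$ prescribed ratios are realized in degree $n$. We now show that degree $O(\sqrt n)$ is enough if an arbitrarily small error in the ratios is allowed. The reduction of the degree at the end of the proof is the polynomial shear used by Lundberg \cite[Lemma 6]{Lun}.

\begin{proposition}\label{Inverse}
Let $n\geqslant3$ and let $\mathcal U\subset\R^n_{>0}$ be open and non-empty. There is a polynomial vector field with a hyperbolic polycycle $\Gamma^n$ whose ratios lie in $\mathcal U$ and which has a generic unfolding formed by vector fields of degree at most $8\lceil\sqrt n\,\rceil$.
\end{proposition}

\begin{proof}
Let $p(x)$ be one half of the Chebyshev polynomial of degree $n-2$, and let $\xi_2<\dots<\xi_{n-1}$ be its zeros, all simple. The set $\{|p|<1\}$ is an interval $(\xi_1,\xi_n)$, and $p'$ does not vanish at its ends. In the $(x,v)$-plane put
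\[
h_1=v-p(x),\qquad h_2=v+p(x),\qquad h_3=1-v .
\]
The region where these three functions are positive is $\{|p(x)|<v<1\}$. Its boundary $\Gamma^n$ has $n$ corners, with abscissas $\xi_1,\dots,\xi_n$. At each corner exactly two of the $h_a$ vanish, and they do so transversally. There are $n-1$ lower sides, lying over the intervals $(\xi_i,\xi_{i+1})$, and one upper side.

Write $X_h=(\partial_vh,-\partial_xh)$. For positive polynomials $B_a(x)$ let
\[
X=B_1h_2h_3X_{h_1}+B_2h_1h_3X_{h_2}+B_3h_1h_2X_{h_3}.
\]
On an open side contained in $\{h_a=0\}$, the field $X$ is a positive multiple of $X_{h_a}$. So the sides are regular orbits, with $\dot x>0$ on the lower ones and $\dot x<0$ on the upper one. At a corner $h_a=h_b=0$, let $h_e$ be the third function and let $\omega=h_e\,X_{h_b}(h_a)$, which is non-zero there. In the local coordinates $(h_a,h_b)$ the linear part of $X$ is diagonal, with entries $\omega B_b$ and $-\omega B_a$. Hence the corner is a hyperbolic saddle, and its ratio is $B_a/B_b$ or $B_b/B_a$ according to the sign of $\omega$. Thus $\Gamma^n$ is a hyperbolic polycycle with an inner return map.

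Any positive values at $\xi_1,\dots,\xi_n$ are taken by a positive polynomial of degree at most $2n-2$, namely a small positive constant plus the square of an interpolating polynomial. So we can choose the $B_a$ to give the ratios any prescribed value in $\mathcal U$. Now consider
\[
X_\mu=X+\Bigl(\mu_n+(1-v)\sum_{j=1}^{n-1}\mu_jx^{j-1}\Bigr)\partial_v .
\]
Let $\mu$ be in the kernel of the matrix \eqref{Mel}. Since $\dot x$ has constant sign on each side, the upper side gives $\mu_n=0$. The lower sides then force the polynomial $\sum_j\mu_jx^{j-1}$, of degree at most $n-2$, to have a zero in each of the $n-1$ intervals $(\xi_i,\xi_{i+1})$. So $\mu=0$, and the unfolding is generic. The components of $X_\mu$ have degree less than $4n$ in $x$ and at most $2$ in $v$.

Let $m=\lceil\sqrt n\,\rceil$. In $X_\mu$ replace each monomial $x^{qm+l}v^j$, $0\leqslant l<m$, with $(x^m+\delta v)^qx^lv^j$. This gives a smooth family $X_{\mu,\delta}$ with $X_{\mu,0}=X_\mu$. By the Implicit Function Theorem, for small $\delta$ there is $\mu(\delta)$, tending to $0$ with $\delta$, at which all the displacements vanish. Fix a small $\delta\neq0$. Then $X_{\mu(\delta),\delta}$ has a hyperbolic polycycle with ratios in $\mathcal U$, and varying $\mu$ gives a generic unfolding of it.

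Finally, pass to the global coordinates $(x,y)=(x,x^m+\delta v)$. The new monomials become $\delta^{-j}y^qx^l(y-x^m)^j$. As $q<4m$, $l<m$ and $j\leqslant2$, their degree is less than $7m$. Since $\dot y=mx^{m-1}\dot x+\delta\dot v$, all the vector fields of the unfolding have degree at most $8m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main3}]
Apply Proposition~\ref{Inverse} with $n=\lfloor d/8\rfloor^2$ and with an open set of ratios that satisfy the hypothesis of Theorem~\ref{Main2}. By Theorems~\ref{Main1} and~\ref{Main2}, at least $c\,n^2/(\log n)^{21}$ limit cycles bifurcate in the resulting unfolding, whose degree is at most $d$.
\end{proof}

\section{Final considerations}\label{Sec7}

We first compare Theorem~\ref{Main1} with the known upper bounds.

\begin{remark}\label{Zeros}
If an analytic function on an interval has $T$ isolated zeros, then adding a suitable small constant gives $T$ sign changes. Indeed, the zeros of odd order persist, and one of the two signs of the constant splits at least half of the zeros of even order in two. So $\fp(n)$ is also the largest number of isolated fixed points of the maps \eqref{model} with $n$ factors. After a rescaling of the variables, this is the number so denoted in \cite[Section 7]{BGS}.
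\end{remark}

\begin{corollary}\label{Cor}
For $n\geqslant3$ we have $e(n)\geqslant\fp(n-1)$ and $H(8\lceil\sqrt n\,\rceil)\geqslant\fp(n-1)$.
\end{corollary}

\begin{proof}
Sign changes persist under small changes of the exponents, so $N(r_1,\dots,r_{n-1})=\fp(n-1)$ on a non-empty open set. Take a point of it with $r_1\cdots r_{n-1}\neq1$, and choose $r_n$ so that $r_1\cdots r_n$ lies on the other side of $1$. Then $\var(\id,n-1)=1$, and $\Theta\geqslant\fp(n-1)$ near $(r_1,\dots,r_n)$. Intersect this neighborhood with Mourtada's set and apply Proposition~\ref{Inverse} and Theorem~\ref{Main1}.
\end{proof}

With Panazzolo's value $\fp(3)=5$ \cite{Pan}, this recovers Mourtada's inequality $e(4)\geqslant5$, which is beyond the reach of $\Delta$. In the other direction, the inequality $e(n)\leqslant\fp(n)$ is recorded in \cite[Section 7]{BGS} as a consequence of Mourtada's work. Combined with it, the corollary says that $e$ and $\fp$ interlace, so that Theorem~\ref{Main1} reaches the largest generic cyclicity at the expense of at most one saddle.

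We have not proved that $\Theta(\Gamma^n)$ is the exact cyclicity of each generic polycycle, and we have not determined the order of growth of $e(n)$. The exponent $21$ is not optimized and the thresholds $Q_n$ are not explicit. The known upper bounds are much larger than our lower bound. For example, Kaloshin's bound \cite{Kal} for elementary polycycles in generic $n$-parameter families is $2^{25n^2}$.

The main open question is whether $e(n)$ is bounded by a polynomial. An affirmative answer would have a strong consequence. Koiran's \emph{real $\tau$-conjecture} \cite{Koi} states that a non-zero polynomial
\[
F=\sum_{i=1}^k\prod_{j=1}^mF_{ij},
\]
where each real polynomial $F_{ij}$ in one variable has at most $t$ monomials, has a number of real roots bounded by a polynomial in $k$, $m$ and $t$. Koiran proved that this conjecture implies that the permanent has no constant-free arithmetic circuits of polynomial size.

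\begin{proposition}
If $e(n)$ is bounded by a polynomial in $n$, then the real $\tau$-conjecture holds. The same is true if $H(d)$ is bounded by a polynomial in $d$, as asked in Smale's thirteenth problem \cite{Sma}.
\end{proposition}

\begin{proof}
By Proposition~\ref{Rules} we have $\kappa(F_{ij}(e^x))\leqslant4t$ and
\[
\kappa(uv)+4\leqslant12\max\{\kappa(u)+4,\kappa(v)+4\}.
\]
Multiply the factors along a binary tree of depth $\lceil\log_2m\rceil$. Since $12^{\lceil\log_2m\rceil}\leqslant12m^4$, we get $\kappa(F(e^x))\leqslant n$ with $n=48km^4(t+1)$. By Remark~\ref{Zeros} and Proposition~\ref{Powers}, $F$ has at most $S(n)\leqslant\fp(n)$ positive roots. The same applies to $F(-x)$. By Corollary~\ref{Cor}, $\fp(n)$ is at most $e(n+1)$ and at most $H(8\lceil\sqrt{n+1}\,\rceil)$.
\end{proof}

\end{document}
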